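\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\ISA}{\mathit{ISA}}
\newcommand{\LCP}{\mathit{LCP}}
\newcommand{\PLCP}{\mathit{PLCP}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\range}{\mathtt{range}}

\title{A Simple Space-Efficient Construction of\\ Compressed Suffix Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ over an alphabet of size $\sigma$. Prezza and Rosone proved that, for any $0<\epsilon\le1$, the Burrows-Wheeler transform (BWT) of $T$ can be turned into a compressed suffix tree in $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time and $\epsilon n\log\sigma+o(n)$ bits of working space. We give a short proof of this theorem. We enumerate the edges of the suffix tree rather than its nodes, and we extend their labels one bit at a time. The result is a single binary recursion, valid for all alphabets, which lists the LCP values and the suffix tree intervals in $O(n\log\sigma)$ time. It needs $O(\log^2 n)$ bits on top of a wavelet matrix of the BWT, where the earlier bound was $o(n\log\sigma)$. One lemma on modular counters then gives both the PLCP bitvector and the tree topology.

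\medskip
\noindent\emph{Key words:} Burrows-Wheeler transform, compressed suffix tree, wavelet matrix, LCP, PLCP.
\end{abstract}

\section{Introduction and Related Work}

Large texts, genomic data in particular, are often stored as their Burrows-Wheeler transform~\cite{BW}, which is no larger than the text and can be searched directly. Many analyses also need the suffix tree. Sadakane's compressed suffix tree (CST)~\cite{Sad} supplies it by adding two bitvectors to a sampled BWT. One encodes the permuted longest common prefix (PLCP) array, and the other is the balanced parentheses sequence (BPS) of the tree. A CST is used when memory is scarce, so one wants to build it in little more space than it finally occupies. Linear time is possible with $O(n\log\sigma)$ bits of working space~\cite{Bel,MNN}. Prezza and Rosone~\cite{PR} went below this space by starting from the BWT. We review the components of their construction.

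\medskip\noindent\textbf{LCP}\quad
Beller et al.~\cite{BGOS} compute the LCP values from the BWT by a breadth-first search, in $O(n\log\sigma)$ time and $O(n)$ extra bits. Belazzougui~\cite{Bel} lists the suffix tree nodes by a depth-first search in $O(\sigma^2\log^2n)$ extra bits. Prezza and Rosone reach $o(n\log\sigma)$ bits by choosing between the two according to $\sigma$, after extending the first to report each suffix tree interval once. Later work~\cite{NT,BSZL} has addressed run-length encoded BWTs, using a number of words proportional to the number of runs.

\medskip\noindent\textbf{PLCP}\quad
The construction in~\cite{PR} reruns the enumeration for each block of the BWT. It stores small and large irreducible LCP values separately, and relies on the theorem that these values sum to $O(n\log n)$~\cite{KMP}. In external memory, Tischler~\cite{Tis} had instead computed the gaps of the PLCP bitvector in suffix array order.

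\medskip\noindent\textbf{Suffix tree topology}\quad
Belazzougui~\cite{Bel} obtains the BPS by counting the intervals that start and end at each leaf, in $O(n)$ bits. Prezza and Rosone do this block by block, with a second pass for the counters that overflow.

\paragraph{Our contributions}
We reprove the CST theorem of~\cite[Thm.~5]{PR} with the same bounds (Theorem~\ref{thm:main}). The proof has two parts.
\begin{enumerate}
\item A suffix tree edge is described by four endpoints and a depth. Prepending one bit to its label gives at most two new edges. The edges therefore form a binary forest with $O(n\log\sigma)$ nodes, which we traverse in constant time per node with a stack of $O(\log^2n)$ bits (Section~\ref{sec:edges}).
\item Both bitvectors are run-length expansions of non-negative arrays with sum $O(n)$. Such an array can be recovered from signed updates using $O(\log\log n)$ bits per entry on average (Section~\ref{sec:sum}).
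\end{enumerate}
Part 1 replaces both enumeration algorithms, and with them the case distinction on $\sigma$, the range-distinct queries, the count of implicit Weiner links, the queue representations and the removal of duplicates. Part 2 replaces both treatments of large values and makes the theorem on irreducible values unnecessary. The only results we use without proof are the standard query structures recalled in Section~\ref{sec:basic}, which~\cite{PR} uses as well. Section~\ref{sec:coll}, which is not needed for Theorem~\ref{thm:main}, recovers the results of~\cite{PR} on string collections.

Several ideas come from earlier work. Extending labels to the left, with the smaller interval first, is from~\cite{Bel}, as are the parenthesis counters and the sizing of counters by group totals. The queue of~\cite{BGOS} already holds one of the two intervals of an edge. Rerunning an enumeration to save space is from~\cite{PR}, and building the PLCP bitvector by inserting its gaps is from~\cite{Tis}. To our knowledge, the forest of edges and the common reduction to modular counters are new.

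\section{Basic Concepts}\label{sec:basic}

We work on a RAM with words of $\Theta(\log n)$ bits. The alphabet is $\{0,\dots,\sigma-1\}$ with $2\le\sigma\le n^{O(1)}$. A word-packed string uses $h=\lceil\log_2\sigma\rceil$ bits per character. As in~\cite{PR}, $\log\sigma$ in a space bound stands for $h$, working space excludes the input and the output, and the output area may serve as scratch space before it is filled.

The text $T[1,n]$, $n\ge2$, ends with the terminator $\#=0$, which occurs only there. Its suffixes are $S_1<\dots<S_n$. The suffix $S_i$ starts at position $\SA[i]$, and $\ISA$ is the inverse of $\SA$. We read position $0$ as position $n$. Then $\BWT[i]=T[\SA[i]-1]$, the permutation $\LF$ is defined by $\LF(\ISA[j])=\ISA[j-1]$, and $\Psi=\LF^{-1}$. Iterating $\LF$ from $\ISA[n]=1$ lists $\ISA[n],\dots,\ISA[1]$. For $i>1$, $\LCP[i]$ is the length of the longest common prefix of $S_{i-1}$ and $S_i$. We set $\LCP[1]=0$ and $\PLCP[j]=\LCP[\ISA[j]]$. The \emph{PLCP bitvector} has length $2n$ and has its ones at the positions $2j+\PLCP[j]$, $1\le j\le n$.

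We write $\range(W)$ for the half-open interval of indices $i$ such that $W$ is a prefix of $S_i$. The \emph{suffix tree} is the compacted trie of the suffixes. It has $n$ leaves and fewer than $2n$ nodes. We name an edge $(W,c)$, where $W$ spells its upper node and $c$ is its first character. Thus $(W,c)$ is an edge exactly when $\emptyset\ne\range(Wc)\subsetneq\range(W)$, and these two ranges are the leaves below its two ends. The \emph{BPS} records a depth-first traversal, with an opening parenthesis on entering a node and a closing one on leaving it.

We use two standard facts.
\begin{description}
\item[(F1)] A bitvector $B[1,n]$ can be indexed in $O(n)$ time and $o(n)$ bits so that \emph{rank} and \emph{select} take constant time~\cite{Cla,Nav}. Here $B.\mathtt{rank}_\beta(p)$ counts the bits equal to $\beta$ in $B[1,p-1]$, and \emph{select} locates the $k$-th such bit of $B$.
\item[(F2)] Suppose that $\SA$, $\ISA$, $\Psi$ and $T$ can be accessed in polylogarithmic time. Then the PLCP bitvector and the BPS can be indexed in $O(n)$ time and $o(n)$ bits so that all suffix tree operations of~\cite{Sad} take polylogarithmic time~\cite{Sad,NS,Nav}.
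\end{description}

\paragraph{Wavelet matrix}
We store the BWT as a wavelet matrix~\cite{CNO}, taking the \emph{least} significant bit first, so that its levels are the stages of a radix sort. For $0\le d\le h$, \emph{level $d$} is the sorted list of the $n$ \emph{keys}
\[
(\BWT[i]\bmod 2^d)\cdot S_i,\qquad 1\le i\le n,
\]
where the leading number is read as one symbol. For $0\le y<2^d$, let $\range_d(yW)$ be the interval of level $d$ whose keys have prefix $yW$.

Level $0$ lists the suffixes, each after a dummy $0$. At level $h$, the key of $i$ is the suffix $S_{\LF(i)}$, unless $\BWT[i]=\#$, in which case it is the smallest key. In both cases it has position $\LF(i)$. Hence
\begin{equation}\label{eq:wrap}
\range_h(yW)=\range(yW)\ \text{ for } y\ne\#,\qquad \range_h(\#)=\range(\#)=[1,2).
\end{equation}

For $d<h$, let $B_d[p]$ be the bit of weight $2^d$ in $\BWT[i]$, where the key of $i$ has position $p$ in level $d$. Let $z_d$ count the zeros of $B_d$. The wavelet matrix consists of $B_0,\dots,B_{h-1}$, indexed by (F1), and the numbers $z_d$. It takes $nh+o(nh)$ bits. The order of level $d+1$ is the stable partition of level $d$ by $B_d$. So, if we put
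\[
f_{d,\beta}(p)=1+\beta z_d+B_d.\mathtt{rank}_\beta(p)\qquad(\beta\in\{0,1\},\ 1\le p\le n+1),
\]
the key at position $p$ moves to position $f_{d,B_d[p]}(p)$, and
\begin{equation}\label{eq:step}
\range_d(yW)=[p,q)\ne\emptyset\quad\Longrightarrow\quad
\range_{d+1}\bigl((y+\beta2^d)W\bigr)=[f_{d,\beta}(p),f_{d,\beta}(q)).
\end{equation}
Following a key from level $0$ to level $h$ gives $\BWT[i]$ and $\LF(i)$. Following it backwards with \emph{select} gives $\Psi(i)$ and the first character of $S_i$. Applying~\eqref{eq:step} $h$ times to $[1,n+1)$ gives $\range(c)$ for a character $c$ of $T$. Each of these takes $O(h)$ time.

\begin{lemma}[cf.~\cite{CNO}]\label{lem:wm}
The word-packed BWT can be replaced by its wavelet matrix in $O(nh)$ time, using $n$ scratch bits and $o(n)$ further bits.
\end{lemma}
\begin{proof}
Before round $d$, the input area holds $B_0,\dots,B_{d-1}$, followed by the numbers $\lfloor\BWT[i]/2^d\rfloor$ in the order of level $d$, at $h-d$ bits each. Copy their lowest bits to the scratch area, pack their other bits to the right, and move the copy into the $n$ freed bits. This is $B_d$; index it. Now permute the numbers by $p\mapsto f_{d,B_d[p]}(p)$, one cycle at a time, marking finished positions in the scratch area. A round takes $O(n)$ time.
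\end{proof}

\section{Enumerating Suffix Tree Edges}\label{sec:edges}

\begin{lemma}\label{lem:edges}
Given the wavelet matrix, we can list $\langle\range(W),\range(Wc),|W|\rangle$ once for each suffix tree edge $(W,c)$, in $O(nh)$ time and $O(\log^2n)$ bits of working space.
\end{lemma}

For each distinct character $c$ of $T$ we compute $[a,b)=\range(c)$ and call $\texttt{Visit}(1,a,b,n+1,0)$, shown in Algorithm~\ref{alg:visit}. We start with $c=\#$, and the next character is the first one of $S_b$, until $b=n+1$.

\begin{algorithm}[ht]
\caption{$\texttt{Visit}(l,a,b,r,t)$}\label{alg:visit}
\begin{algorithmic}[1]
\While{$0<b-a<r-l$}
  \State $d\gets t\bmod h$
  \State \textbf{if} $d=0$ \textbf{then output} $\langle[l,r),[a,b),t/h\rangle$
  \State $e_\beta\gets(f_{d,\beta}(l),f_{d,\beta}(a),f_{d,\beta}(b),f_{d,\beta}(r))$ for $\beta=0,1$
  \State choose $\beta$ minimizing $f_{d,\beta}(r)-f_{d,\beta}(l)$
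  \State $\texttt{Visit}(e_\beta,t+1)$\Comment{Recurse on the smaller side}
  \State $(l,a,b,r)\gets e_{1-\beta}$;\quad $t\gets t+1$\Comment{Continue with the larger side}
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}
\emph{The forest.} Call $(y,W,c)$ a \emph{$d$-edge} if $0\le y<2^d$ and
\[
\emptyset\ne\range_d(yWc)\subsetneq\range_d(yW).
\]
Distinct $d$-edges are distinct edges in the compacted trie of the $n$ keys of level $d$. So there are fewer than $2n$ of them for each $d$.

The $0$-edges $(0,W,c)$ are the suffix tree edges $(W,c)$. By~\eqref{eq:wrap}, the $h$-edges $(y,W,c)$ are the suffix tree edges $(yW,c)$ that do not leave the root, with the same ranges. (On either side $y\ne\#$, since only one key and only one suffix start with $\#$.) We identify each $h$-edge with the corresponding $0$-edge. This leaves fewer than $2nh$ edges in total. It also preserves the number $t=h|W|+d$ that we attach to a $d$-edge.

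Define the \emph{parent} of a $(d+1)$-edge $(y,W,c)$ to be $(y\bmod2^d,W,c)$. This is a $d$-edge: take one key with prefix $yWc$ and one with prefix $yW$ but not $yWc$, and reduce their first symbols modulo $2^d$. Passing to the parent lowers $t$ by one. Hence the edges form a forest, whose roots are the $0$-edges with $W$ empty. For $d<h$, the children of a $d$-edge $(y,W,c)$ are those of the two triples $(y+\beta2^d,W,c)$ that are $(d+1)$-edges.

\emph{Correctness and completeness.} Represent a $d$-edge by $[l,r)=\range_d(yW)$, $[a,b)=\range_d(yWc)$ and $t$. The initial calls represent the roots of the forest. By~\eqref{eq:step}, $e_0$ and $e_1$ hold the ranges of the two candidate children, and the loop condition tests whether a candidate is an edge. The loop body therefore runs exactly once for each edge of the forest. It produces output exactly at the $0$-edges, where $t/h=|W|$.

\emph{Complexity.} The body takes constant time apart from its recursive call, and preparing the at most $n$ initial calls takes $O(h)$ time each. The total is $O(nh)$. The outer intervals of $e_0$ and $e_1$ have total length $r-l$. Thus $r-l$ never grows, and it is at least halved in each recursive call. The stack has $O(\log n)$ frames of $O(\log n)$ bits each.
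\end{proof}

Every node other than the root is the lower end of one edge. So $[1,n+1)$ and the reported intervals $[a,b)$ are the leaf intervals of all nodes, each listed once. Next, fix $i>1$. An edge $(W,c)$ has $l<a=i$ exactly when both $S_{i-1}$ and $S_i$ start with $W$, and only $S_i$ starts with $Wc$. There is exactly one such edge, and it has $|W|=\LCP[i]$. Adding the pair $(1,0)$, we obtain:

\begin{lemma}\label{lem:enum}
Given the wavelet matrix, we can list all pairs $(i,\LCP[i])$, and the leaf intervals of all suffix tree nodes, once each, in $O(nh)$ time and $O(\log^2n)$ bits of working space.
\end{lemma}

\section{Summing Updates in Small Space}\label{sec:sum}

The enumeration does not produce its output in the order we need. The next lemma deals with this for both bitvectors.

\begin{lemma}\label{lem:sum}
Let $x[1,N]$, with $n\le N\le2n$, be an array of non-negative integers with sum at most $4n$. Suppose that a procedure using $O(nh)$ time and $O(\log^2n)$ bits lists updates $(i,\delta)$, with $\delta$ a signed $O(\log n)$-bit integer, such that $x[i]$ is the sum of the $\delta$ listed with $i$.

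For any $0<\epsilon\le1$, we can split $x$ into $K=O(1+(\log\log n)/(\epsilon h))$ segments and hold them in memory one at a time, from left to right, with constant-time access to their entries. This takes $O(Knh)=O(n(h+\epsilon^{-1}\log\log n))$ time and $\epsilon nh+o(n)$ bits.
\end{lemma}
\begin{proof}
Cut $x$ into $G=\lceil N/g\rceil$ groups of at most $g=\lceil\log n\rceil^2$ consecutive entries. Run the procedure once to find the sum $s_k$ of each group $k$. Give each entry of group $k$ a cell of $w_k=\lceil\log(s_k+2)\rceil$ bits. The entry lies in $[0,s_k]$, so it equals its own residue modulo $2^{w_k}$. We may therefore apply its updates modulo $2^{w_k}$, however large or negative the partial sums become.

Imagine all cells written side by side. By concavity of the logarithm and $G\ge n/g$, their total length is at most
\[
g\sum_kw_k\le gG\bigl(1+\log(2+4n/G)\bigr)\le gG\bigl(1+\log(2+4g)\bigr)=O(n\log\log n).
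\]
We store the width and starting offset of each group. These and the sums $s_k$ take $O(G\log n)=o(n)$ bits, and they locate any cell in constant time.

Cut this layout into $K$ windows of $\lceil\epsilon nh\rceil$ bits. A segment consists of the entries whose cells start in one window, so it fits in $\epsilon nh+O(\log n)$ bits. To load a segment, zero its cells, run the procedure, and apply the updates that concern it. This takes $O(nh)$ time.
\end{proof}

\section{Building the PLCP Bitvector}\label{sec:plcp}

Following Tischler~\cite{Tis}, consider the gaps of the bitvector in suffix array order:
\[
D[i]=\LCP[i]-\LCP[\LF(i)]+1,\qquad\text{that is,}\qquad D[\ISA[j]]=\PLCP[j]-\PLCP[j-1]+1,
\]
where $\PLCP[0]=\PLCP[n]=0$. These numbers are non-negative~\cite{Kas}: if the suffix at position $j-1$ shares $\ell\ge1$ characters with a smaller suffix, then the suffix at position $j$ shares $\ell-1$ characters with a smaller suffix. By telescoping, $D[\ISA[1]]+\dots+D[\ISA[j]]=j+\PLCP[j]$. Hence $D$ has sum $n$, and the PLCP bitvector is
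\[
0^{D[\ISA[1]]}\,1\ 0^{D[\ISA[2]]}\,1\ \cdots\ 0^{D[\ISA[n]]}\,1 .
\]

For each pair $(i,\ell)=(i,\LCP[i])$ from Lemma~\ref{lem:enum}, issue the updates $(i,\ell+1)$ and $(\Psi(i),-\ell)$. They sum to $D$ and take $O(nh)$ time, so Lemma~\ref{lem:sum} delivers $D$ in $K$ segments.

Start with $1^n$ at the left end of the output area. For each segment, we insert its zeros by one right-to-left copy of the current vector, with the write position starting to the right of the read position by the sum of the segment. During the copy we list $\ISA[n],\dots,\ISA[1]$ using $\LF$. After copying the $j$-th one, we write $D[\ISA[j]]$ zeros to its left if $\ISA[j]$ belongs to the segment. The distance between the two positions is always the number of zeros still to be inserted, so no unread bit is overwritten. Each copy takes $O(nh)$ time. We obtain:

\begin{lemma}\label{lem:plcp}
Given the wavelet matrix and $0<\epsilon\le1$, we can build the PLCP bitvector in $O(n(h+\epsilon^{-1}\log\log n))$ time and $\epsilon nh+o(n)$ bits of working space.
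\end{lemma}

\section{Building the Suffix Tree Topology}\label{sec:bps}

As in~\cite{Bel}, let $x[2i-1]$ count the nodes whose leftmost leaf is $i$, and let $x[2i]$ count those whose rightmost leaf is $i$. Leaves count as nodes. A depth-first traversal enters the former nodes consecutively, ending at leaf $i$, and then leaves the latter. So the BPS consists of $x[1]$ opening parentheses, $x[2]$ closing ones, $x[3]$ opening ones, and so on. The sum of $x$ is less than $4n$.

For each node interval $[a,b)$ from Lemma~\ref{lem:enum}, issue the updates $(2a-1,1)$ and $(2b-2,1)$. Lemma~\ref{lem:sum} delivers $x$ from left to right, and we append the parentheses to the output. We obtain:

\begin{lemma}\label{lem:bps}
Given the wavelet matrix and $0<\epsilon\le1$, we can build the BPS of the suffix tree in $O(n(h+\epsilon^{-1}\log\log n))$ time and $\epsilon nh+o(n)$ bits of working space.
\end{lemma}

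We can now assemble the CST.

\begin{theorem}[Prezza and Rosone~\cite{PR}]\label{thm:main}
Let $T$ be a text of length $n$ over an alphabet of size $\sigma$, and let $0<\epsilon\le1$. In $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time and $\epsilon n\log\sigma+o(n)$ bits of working space, the word-packed BWT of $T$ can be replaced by a compressed suffix tree of $T$. The tree takes $n\log\sigma+6n+o(n\log\sigma)$ bits and supports all operations in $O(\operatorname{polylog}n)$ time.
\end{theorem}
\begin{proof}
Build the wavelet matrix by Lemma~\ref{lem:wm}, using the area reserved for the PLCP bitvector as scratch space. Then apply Lemmas~\ref{lem:plcp} and~\ref{lem:bps}. The three structures take $nh+o(nh)$, $2n$ and at most $4n$ bits.

It remains to add the usual samples. With $g=\lceil\log n\rceil^2$, one walk with $\LF$ collects the pairs $(j,\ISA[j])$ such that $g$ divides $j$ or $j=n$. Keep one copy sorted by each coordinate. This takes $O(nh)$ time and $o(n)$ bits. We find $\ISA[j]$ by at most $g$ steps of $\LF$ from the next sampled position. We find $\SA[i]$ by at most $g$ steps of $\Psi$, stopping when binary search finds a sample. Finally, $T[j]$ is the first character of $S_{\ISA[j]}$. These accesses take $O(\log^3n)$ time, and (F2) completes the proof.
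\end{proof}

\section{String Collections}\label{sec:coll}

Consider an ordered collection of $m$ terminated strings of total length $n$. As in~\cite{PR}, all terminators appear as $\#$ in the BWT. Within suffixes they count as distinct characters, ordered by string number. The levels, equation~\eqref{eq:step}, the first half of~\eqref{eq:wrap} and Lemma~\ref{lem:wm} are unchanged. The keys starting with $\#$ now fill positions $1,\dots,m$ of level $h$.

The enumeration needs two changes. First, the initial call for $\#$ becomes the $m$ calls $\texttt{Visit}(1,a,a+1,n+1,0)$, $1\le a\le m$. Second, the loop also stops when $t$ is a positive multiple of $h$ and $a\le m$. This discards the $h$-edges with $y=\#$, which are the only ones that are not suffix tree edges. The rest of Section~\ref{sec:edges} applies as written. Using the output array as scratch space for Lemma~\ref{lem:wm}, we obtain the following sharper form of~\cite[Thm.~3]{PR}.

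\begin{theorem}
The LCP array of a collection can be built from its word-packed BWT in $O(n\log\sigma)$ time and $o(n\log\sigma)$ bits of working space. If the BWT is given as the wavelet matrix of Section~\ref{sec:basic}, then $O(\log^2n)$ bits suffice.
\end{theorem}

The remaining result of~\cite{PR} merges the BWTs of two collections $\mathcal S_1,\mathcal S_2$ of total length $n$, in $O(n\log\sigma)$ time and $o(n\log\sigma)$ bits. The output is the bitvector $\mathit{DA}$ that marks the suffixes of $\mathcal S_2$ in the merged order, with ties resolved in favour of $\mathcal S_1$. For this, the known method of merging by backward search (see Sir\'en~\cite{Sir}) is enough.

Build both wavelet matrices, using $\mathit{DA}$ as scratch space, and then clear $\mathit{DA}$. Let $F^k_c$ be the composition of the maps $f_{d,\beta}$ of $\mathcal S_k$ along the bits of $c$. By induction on the levels, $F^k_c(p)-1$ counts the $i$ with $(\BWT_k[i],i)<(c,p)$ lexicographically. Give a suffix $X$ of $\mathcal S_2$ the pair $(p,q)$ if it has rank $q$ in $\mathcal S_2$ and comes after exactly $p-1$ suffixes of $\mathcal S_1$. The $j$-th terminator of $\mathcal S_2$ has the pair $(m_1+1,j)$, where $m_1$ is the number of strings in $\mathcal S_1$. If $c=\BWT_2[q]\ne\#$, then $cX$ has the pair $(F^1_c(p),F^2_c(q))$. Walking backwards through each string of $\mathcal S_2$ and setting $\mathit{DA}[p+q-1]=1$ at each step takes $O(nh)$ time and a constant number of further words.

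\begin{thebibliography}{99}

\bibitem{Bel}
D.~Belazzougui.
Linear time construction of compressed text indices in compact space.
In \emph{STOC}, 2014. arXiv:1401.0936.

\bibitem{BGOS}
T.~Beller, S.~Gog, E.~Ohlebusch, and T.~Schnattinger.
Computing the longest common prefix array based on the Burrows--Wheeler transform.
\emph{J. Discrete Algorithms}, 18:22--31, 2013.

\bibitem{BSZL}
N.~K. Brown, A.~Sanaullah, S.~Zhang, and B.~Langmead.
Optimal-time move structure construction.
arXiv:2603.22147, 2026.

\bibitem{BW}
M.~Burrows and D.~J. Wheeler.
A block-sorting lossless data compression algorithm.
Technical Report 124, DEC Systems Research Center, 1994.

\bibitem{Cla}
D.~Clark.
\emph{Compact Pat Trees}.
PhD thesis, University of Waterloo, 1996.

\bibitem{CNO}
F.~Claude, G.~Navarro, and A.~Ord\'o\~nez.
The wavelet matrix: An efficient wavelet tree for large alphabets.
\emph{Information Systems}, 47:15--32, 2015.

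\bibitem{KMP}
J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi.
Permuted longest-common-prefix array.
In \emph{CPM}, pages 181--192, 2009.

\bibitem{Kas}
T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, and K.~Park.
Linear-time longest-common-prefix computation in suffix arrays and its applications.
In \emph{CPM}, pages 181--192, 2001.

\bibitem{MNN}
J.~I. Munro, G.~Navarro, and Y.~Nekrich.
Space-efficient construction of compressed indexes in deterministic linear time.
In \emph{SODA}, pages 408--424, 2017.

\bibitem{Nav}
G.~Navarro.
\emph{Compact Data Structures: A Practical Approach}.
Cambridge University Press, 2016.

\bibitem{NS}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{NT}
T.~Nishimoto and Y.~Tabei.
R-enum: Enumeration of characteristic substrings in BWT-runs bounded space.
arXiv:2004.01493, 2020.

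\bibitem{PR}
N.~Prezza and G.~Rosone.
Space-efficient construction of compressed suffix trees.
arXiv:1908.04686v1, 2019.

\bibitem{Sad}
K.~Sadakane.
Compressed suffix trees with full functionality.
\emph{Theory Comput. Syst.}, 41(4):589--607, 2007.

\bibitem{Sir}
J.~Sir\'en.
Burrows-Wheeler transform for terabases.
arXiv:1511.00898, 2015.

\bibitem{Tis}
G.~Tischler.
Low space external memory construction of the succinct permuted longest common prefix array.
arXiv:1601.05020, 2016.

\end{thebibliography}

\end{document}
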